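\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath,hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Wiener-Hopf compactification of a convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\subset\R^n$ be a closed, pointed and spanning convex cone. We prove that the Wiener-Hopf compactification of $P$ is an order interval of the dual cone, with orbits corresponding to faces, exactly when the faces of the dual cone form a closed set. The $K$-groups of the Wiener-Hopf $C^*$-algebra vanish for these cones, which include all cones of dimension at most three. They also vanish for every homogeneous cone. They do not vanish in general: for each $n\geq 4$, every pair of countable abelian groups is the $K$-theory of the Wiener-Hopf algebra of a self-dual cone in $\R^n$.
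\end{abstract}
\noindent{\bf AMS Classification No.:} Primary 46L80; Secondary 47B35, 52A20.

\section{Introduction}

Let $P$ be a closed convex cone in $V=\R^n$, $n\geq1$, which has interior points and contains no line. The word \emph{cone} will carry these assumptions unless we say otherwise, and $P^*$ is the dual cone. Convolution by a function in $C_c(V)$, compressed to $L^2(P)$, is a Wiener-Hopf operator. These operators generate the Wiener-Hopf algebra $\W(P)$.

The structure of $\W(P)$ is governed by a compact space due to Muhly and Renault. Let $Y$ be the set of non-zero elements in the weak$^*$ closure of $\{1_{x-P}:x\in V\}$ in $L^\infty(V)$. The closure $X\subset Y$ of $\{1_{x-P}:x\in P\}$ is the \emph{Wiener-Hopf compactification} of $P$. The group $V$ acts on $Y$ by translation, and $\W(P)$ is the $C^*$-algebra of the reduction of $Y\rtimes V$ to $X$ (\cite{MR82}, \cite{Nic87}). It is Morita equivalent to $C_0(Y)\rtimes V$ (\cite{RS15}, Section 6). By an \emph{orbit in $X$} we mean the intersection of $X$ with an orbit in $Y$.

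The $K$-theory of $\W(P)$ has been computed for two classes of cones, and in both it is zero. Alldridge \cite{All11} treated polyhedral cones, using the index theory of \cite{AJ07} and \cite{AJ08}. Sundar \cite{Sun16} treated symmetric cones, that is, cones which are both homogeneous and self-dual. He deduced the vanishing from his main theorem, which identifies $X$ with the order interval $[-1,1]$ of the associated Euclidean Jordan algebra. After the substitution $w\mapsto(1-w)/2$, his identification takes $X$ to $[0,1]$, and two points lie in one orbit precisely when their images generate the same face of the cone.

We determine how far these results extend. For $u\in\Int P^*$, put $[0,u]=P^*\cap(u-P^*)$.
\begin{enumerate}
\item[(1)] There is a homeomorphism $X\to[0,u]$ matching orbits with faces if and only if the faces of $P^*$ form a closed set (Theorem \ref{interval}). In that case $\W(P)$ is $KK$-contractible. This covers polyhedral cones, symmetric cones, the cones with facially compact dual studied in \cite{AJ08}, and all cones with $n\leq3$.
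\item[(2)] The algebra $\W(P)$ is $KK$-contractible for every homogeneous cone (Corollary \ref{homogeneous}), although the condition in (1) can fail for such a cone.
\item[(3)] For $n\geq4$, any two countable abelian groups are the $K$-groups of $\W(P)$ for some self-dual cone $P\subset\R^n$ (Theorem \ref{realisation}).
\end{enumerate}
So the vanishing theorem is false for general cones, and four is the least dimension in which it fails. Of the two properties that define a symmetric cone, homogeneity alone forces the $K$-groups to vanish, while self-duality alone places no restriction on them.

Our starting point is that $X$ is the cone over the horofunction compactification of a possibly asymmetric norm. This lets us use Walsh's description of the Busemann points \cite{Wal07}; related descriptions of the points of $X$ by faces of $P^*$ appear in \cite{MR82}, \cite{Nic87} and \cite{AJ07}. Kapovich and Leeb \cite{KL18} asked whether the horofunction compactification of a polyhedral norm is homeomorphic to the dual ball. Ji and Schilling \cite{JS16} proved this with a moment map, and other special norms are treated in \cite{LP23} and \cite{CCL22}. We keep the idea of taking the gradient of a strictly convex potential, but use a Gaussian average, modelled on the classical Steiner point, which makes sense for every norm. Unlike the Cayley transform of \cite{Sun16}, this map does not come with an algebraic formula for the action of $P$. The proof of (2) contracts an ideal of $C(X)$, as in \cite{Sun16}, by a different homotopy built from Vinberg's description of homogeneous cones \cite{Vin63}.

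\section{Preliminaries}

Let $C$ be a non-empty compact convex subset of a Euclidean space $E$. We write $\ri C$ for its relative interior, $\ext C$ for its set of extreme points, and $h_C(v)=\max_{k\in C}\ip{k}{v}$ for its support function. A \emph{face} of $C$ is a non-empty convex subset, possibly $C$ itself, which contains every segment of $C$ whose relative interior it meets. For $\nu\in E$, the exposed face $C(\nu)=\{k\in C:\ip{k}{\nu}=h_C(\nu)\}$ is the subdifferential $\partial h_C(\nu)$. It is a single point exactly when $h_C$ is differentiable at $\nu$. The relative interiors of the faces partition $C$, and every face is reached from $C$ by passing finitely many times to an exposed face. See \cite{Roc70} for these facts.

Continuous functions on $E$ are given the topology of locally uniform convergence. The group $E$ acts on the functions vanishing at $0$ by
\[
f^a(v)=f(v+a)-f(a).
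\]
The orbit of $f$ is denoted $O(f)$. The fixed points are the linear functions.

\begin{lmma}\label{limits}
Let $C\subset E$ be compact and convex.
\begin{enumerate}
\item[(1)] Suppose $|a_j|\to\infty$, $a_j/|a_j|\to\nu$ and $h_C^{a_j}\to f$. Then $f(v')-f(v)\leq h_{C(\nu)}(v'-v)$ for all $v,v'\in E$.
\item[(2)] If $\nu\neq0$, then $h_C^{t\nu}\to h_{C(\nu)}$ as $t\to\infty$. If $F$ is any face of $C$, then $h_F\in\overline{O(h_C)}$.
\item[(3)] If $\ip{k}{\cdot}\in\overline{O(h_C)}$, then $k\in\overline{\ext C}$.
\end{enumerate}
\end{lmma}
\textit{Proof.} For (1), choose $k_j\in C(a_j+v')$. Then $h_C^{a_j}(v')-h_C^{a_j}(v)\leq\ip{k_j}{v'-v}$, and every cluster point of $(k_j)$ lies in $C(\nu)$.

The functions $h_C^a$ have a common Lipschitz constant, so $\overline{O(h_C)}$ is compact. We have $h_C^{t\nu}\geq h_{C(\nu)}$ for $t>0$. By (1), each cluster point of $h_C^{t\nu}$ as $t\to\infty$ is at most $h_{C(\nu)}$. This gives the first part of (2). The second follows by iteration, since orbit closures are invariant.

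For (3), let $h_C^{a_j}\to\ip{k}{\cdot}$ and choose an extreme point $k_j$ of $C$ in the face $C(a_j)$. Then $\ip{k_j}{\cdot}\leq h_C^{a_j}$, which forces $k_j\to k$. \hfill$\Box$

\medskip
After a linear change of coordinates, we may assume that $V=E\times\R$ with $E=\R^{n-1}$, and that
\begin{equation}\label{coordinates}
P^*=\R_+(\Delta\times\{1\}),\qquad P=\{(v,t):t\geq h(-v)\}.
\end{equation}
Here $\R_+=[0,\infty)$, the set $\Delta\subset E$ is a convex body with $0$ in its interior, and $h=h_\Delta$. We say that \emph{$P^*$ has a closed set of faces} if every Hausdorff limit of faces of $\Delta$ is a face of $\Delta$. Any two bases of $P^*$ are projectively equivalent, so this does not depend on the coordinates. Put
\[
Z=\overline{O(h)},\qquad Z_b=\bigcup_{F\text{ a face of }\Delta}O(h_F).
\]
The compact space $Z$ is the horofunction compactification of the possibly asymmetric norm $v\mapsto h(-v)$. By Lemma \ref{limits}, $Z_b\subset Z$. The following result combines Theorems 1.1 and 1.2 of \cite{Wal07}, where asymmetric norms are allowed.

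\begin{thm}[Walsh]\label{walsh}
The equality $Z=Z_b$ holds if and only if every Hausdorff limit of faces of $\Delta$ is a face of $\Delta$.
\end{thm}

For $f\in Z$ and $s\in[-\infty,\infty]$, let
\[
A(f,s)=\{(v,t)\in V:t+f(v)\leq s\}.
\]
In particular $A(f,\infty)=V$ and $A(f,-\infty)=\emptyset$. We identify these closed convex sets with their indicator functions.

\begin{ppsn}\label{model}
The map $(f,s)\mapsto A(f,s)$ induces a homeomorphism from the unreduced suspension of $Z$ onto $Y\cup\{0\}$. Under this map, $X$ is the image of $Z\times[0,\infty]$. The orbits in $X$ are $\{V\}$ and the sets $O\times[0,\infty)$, where $O$ is an orbit in $Z$.
\end{ppsn}
\textit{Proof.} Suppose $(f_j,s_j)\to(f,s)$, and write $A_j=A(f_j,s_j)$ and $A=A(f,s)$. Locally uniform convergence gives
\begin{equation}\label{pointwise}
1_{\Int A_j}(y_j)\to1_{\Int A}(y)\qquad\text{whenever } y_j\to y\notin\partial A.
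\end{equation}
The boundaries of these sets are null, so the map is weak$^*$ continuous by dominated convergence. For finite $s$, the indicator of $A(f,s)$ determines $f-s$, and hence $f$ and $s$ because $f(0)=0$. By compactness the suspension is therefore embedded in $L^\infty(V)$.

By (\ref{coordinates}), $(-a,r)-P=A(h^a,r-h(a))$, and $(-a,r)\in P$ exactly when $r-h(a)\geq0$. Taking closures identifies $Y\cup\{0\}$ and $X$. The orbits are read off from
\[
A(f,s)+(-a,r)=A(f^a,s+r-f(a)).\tag*{$\Box$}
\]

Degrees in $K$-theory are taken modulo $2$, and the $K$-theory of a locally compact space has compact supports. For a compact space $L$, let $cL$ be the open cone $(L\times[0,\infty))/(L\times\{0\})$. Its one-point compactification is the suspension of $L$, so
\begin{equation}\label{opencone}
K^i(cL)\cong\widetilde K^{i-1}(L).
\end{equation}
Proposition \ref{model} shows that $Y$ and the open set
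\[
X_0=\{A\in X:0\in\Int A\}=\{A(f,s):f\in Z,\ 0<s\leq\infty\}
\]
are both homeomorphic to $cZ$.

\begin{crlre}\label{formula}
For every cone $P\subset\R^n$,
\[
K_i(\W(P))\cong K^{i+n}(X_0)\cong\widetilde K^{i+n-1}(Z).
\]
If these groups vanish, then $\W(P)$ is $KK$-contractible.
\end{crlre}
\textit{Proof.} The algebra $\W(P)$ is Morita equivalent to $C_0(Y)\rtimes\R^n$. By the Connes-Thom isomorphism in $KK$-theory (\cite{Bla98}, Section 19.3), it is $KK$-equivalent to $C_0(Y\times\R^n)$. The formula follows from (\ref{opencone}). The last assertion follows from the universal coefficient theorem (\cite{Bla98}, Theorem 23.1.1), which applies to commutative algebras. \hfill$\Box$

\section{Cones whose dual has a closed set of faces}

Let $\gamma$ be the standard Gaussian measure on $E$. Each $f\in Z$ is convex and satisfies $f(v')-f(v)\leq h(v'-v)$, so $\nabla f\in\Delta$ almost everywhere. Define $\mu:Z\to\Delta$ by
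\[
\mu(f)=\int_E\nabla f\,d\gamma=\int_E f(v)\,v\,d\gamma(v).
\]
The two integrals agree by integration by parts. The second shows that $\mu$ is continuous, since $|f(v)|$ is bounded by a fixed multiple of $|v|$. The next proposition holds for every cone.

\begin{ppsn}\label{steiner}
For each face $F$ of $\Delta$, the map $\mu$ restricts to a bijection $O(h_F)\to\ri F$. Consequently $\mu$ maps $Z_b$ bijectively onto $\Delta$.
\end{ppsn}
\textit{Proof.} Let $E_F$ be the linear span of $F-F$. The function $h_F^a$ depends only on the orthogonal projection of $a$ to $E_F$, so it suffices to consider $a\in E_F$. Put
\[
\phi(a)=\int_E h_F(v+a)\,d\gamma(v).
\]
This function is smooth and convex, and $\nabla\phi(a)=\mu(h_F^a)\in F$.

We claim that $\phi$ is strictly convex on $E_F$. Suppose it is affine on a segment with direction $b\in E_F\setminus\{0\}$. Since $h_F$ is convex and continuous and $\gamma$ has full support, $h_F$ is affine on every translate of that segment. It is then affine on the line $\R b$, so $h_F(b)+h_F(-b)=0$. This is impossible, because $F$ has positive width in the direction $b$.

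Hence $\nabla\phi$ is injective on $E_F$. Moreover, for $a\in E_F$ and every non-zero $b\in E_F$,
\[
\ip{\nabla\phi(a)}{b}<\ip{\nabla\phi(a+b)}{b}\leq h_F(b),
\]
which shows that $\nabla\phi(a)\in\ri F$.

Conversely, let $k\in\ri F$. Then $h_F(a)-\ip{k}{a}\geq c|a|$ on $E_F$ for some $c>0$, and $\phi\geq h_F$ by Jensen's inequality. So $\phi-\ip{k}{\cdot}$ attains its minimum over $E_F$ at some point $a$. The vector $\nabla\phi(a)-k$ is orthogonal to $E_F$ and belongs to $E_F$, so it is zero.

The last assertion holds because the sets $\ri F$ partition $\Delta$. \hfill$\Box$

\medskip
Fix $u\in\Int P^*$. By a \emph{stratum} of $[0,u]$ we mean its intersection with the relative interior of a face of $P^*$. For $k\in\Delta$, let $r(k)$ be the largest $r$ such that $u-r(k,1)\in P^*$. This is the reciprocal of the gauge of $u-P^*$ at $(k,1)$, so it is a positive continuous function of $k$. The strata are $\{0\}$ and the convex sets
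\[
S_F=\{t(k,1):k\in\ri F,\ 0<t\leq r(k)\},
\]
where $F$ runs over the faces of $\Delta$.

\begin{thm}\label{interval}
The following are equivalent for a cone $P$.
\begin{enumerate}
\item[(a)] The dual cone $P^*$ has a closed set of faces.
\item[(b)] There is a homeomorphism $X\to[0,u]$ which carries each orbit onto a stratum.
\end{enumerate}
When they hold, $\mu:Z\to\Delta$ is a homeomorphism, and a map as in (b) is
\[
\Theta(A(f,s))=\frac{r(\mu(f))}{1+s}\,(\mu(f),1).
\]
\end{thm}
\textit{Proof.} Assume (a). By Theorem \ref{walsh} and Proposition \ref{steiner}, $\mu$ is a continuous bijection of compact Hausdorff spaces, and so a homeomorphism. By Proposition \ref{model}, $\Theta$ is then a continuous bijection $X\to[0,u]$, and so a homeomorphism too. It carries $V$ to $0$ and $O(h_F)\times[0,\infty)$ onto $S_F$.

Now let $\Phi$ be any homeomorphism as in (b). The only orbit in $X$ with one point is $\{V\}$, so $\Phi(V)=0$. We obtain a bijection $O\mapsto F_O$ from the orbits in $Z$ to the faces of $\Delta$, defined by $\Phi(O\times[0,\infty))=S_{F_O}$. Comparing closures gives
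\begin{equation}\label{order}
O'\subset\overline O\iff F_{O'}\subset F_O.
\end{equation}
An orbit $O$ is path connected, so $O\times[0,\infty)$ embeds in a line only when $O$ is a point. The convex set $S_F$ has dimension $\dim F+1$. Hence $O$ is a point if and only if $F_O$ is a point.

Let $Z_{\rm lin}$ be the closed set of linear functions in $Z$. By the last observation, $\Phi$ maps the compact set $\{A(f,s):f\in Z_{\rm lin},\ s\geq0\}$ onto $[0,u]\cap\R_+(\ext\Delta\times\{1\})$. Therefore $\ext\Delta$ is closed. Lemma \ref{limits}(3) now shows that every element of $Z_{\rm lin}$ has the form $\ip{k}{\cdot}$ with $k\in\ext\Delta$.

Let $C$ be a Hausdorff limit of faces of $\Delta$, so that $h_C\in Z$. Let $F$ be the smallest face of $\Delta$ containing $C$. We must prove that $C=F$. If $\ip{k}{\cdot}\in\overline{O(h_C)}$, then $k\in C\cap\ext\Delta\subset\ext F$. By Lemma \ref{limits}(2), $\ip{k}{\cdot}\in\overline{O(h_F)}$. In view of (\ref{order}), this says that every extreme point of $F_{O(h_C)}$ lies in $F_{O(h_F)}$. Taking convex hulls and using (\ref{order}) again, we get $h_C\in\overline{O(h_F)}$.

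Write $h_C=\lim h_F^{a_j}$ with $a_j\in E_F$. If $(a_j)$ were unbounded, Lemma \ref{limits}(1) would give $C\subset F(\nu)$ for a unit vector $\nu\in E_F$. Since $F(\nu)$ is a proper face of $F$, this contradicts the choice of $F$. So $h_C=h_F^a$ for some $a$. Then $h_C-h_F$ is bounded and positively homogeneous, and hence zero. \hfill$\Box$

\begin{crlre}\label{closedfaces}
If $P^*$ has a closed set of faces, then $\W(P)$ is $KK$-contractible. In particular, this is so for every cone of dimension at most three.
\end{crlre}
\textit{Proof.} The space $Z$ is homeomorphic to the convex set $\Delta$, so Corollary \ref{formula} applies. A convex body of dimension at most two has a closed set of faces (\cite{Wal07}, Example 5.1). \hfill$\Box$

\begin{rmrk}\rm
In \cite{AJ08} a cone is called facially compact if its faces of each fixed dimension form a compact set, and it is noted there that polyhedral and symmetric cones have this property. It implies (a) when it holds for $P^*$. Thus Corollary \ref{closedfaces} contains the vanishing theorems of \cite{All11} and \cite{Sun16}.
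\end{rmrk}

\section{Homogeneous cones}

A cone is homogeneous if its linear automorphisms act transitively on its interior. Theorem \ref{interval} does not settle this case. For example, let $P^*$ be the Vinberg cone, which consists of the points $(x,y,z,a,b)\in\R^5$ such that
\[
\begin{pmatrix}x&a\\a&y\end{pmatrix}\geq0,\qquad\begin{pmatrix}x&b\\b&z\end{pmatrix}\geq0.
\]
Both $P^*$ and $P$ are homogeneous \cite{Vin63}. For $t\neq0$ the vector $(t^2,1,1,t,t)$ spans an extreme ray, since both matrices have rank one and they share a non-zero entry. The limit $(0,1,1,0,0)$ does not span an extreme ray.

\begin{dfn}\rm
A cone $P$ with interior $\Omega$ is a \emph{Siegel cone} if there are a linear decomposition $V=\R\times U\times U'$, an open convex cone $\Omega'\subset U'$ and a quadratic map $Q:U\to U'$ such that
\[
\Omega=\{(p,\alpha,\eta):p>0,\ \eta-p^{-1}Q(\alpha)\in\Omega'\}.
\]
The spaces $U$ and $U'$ are allowed to be zero.
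\end{dfn}
By Vinberg's structure theorem, every homogeneous cone is a Siegel cone (\cite{Vin63}; see \cite{TT04} for an account in this form). The homogeneity of $\Omega'$, which is part of that theorem, will not be needed.

Let $P$ be a Siegel cone. For $s\in\R$, put $D_s=\{(p,\alpha,\eta):1+sp>0\}$, and define $\sigma_s$ on $D_s$ by
\[
\sigma_s(p,\alpha,\eta)=\Big(\frac{p}{1+sp},\ \frac{\alpha}{1+sp},\ \eta-\frac{sQ(\alpha)}{1+sp}\Big).
\]
Substitution shows that $\sigma_s$ is a diffeomorphism $D_s\to D_{-s}$ with inverse $\sigma_{-s}$, and it fixes $0$. These are classical transformations: on positive definite matrices, $\sigma_s$ is the map $x\mapsto(x^{-1}+se_{11})^{-1}$.

\begin{lmma}\label{monotone}
For $x,x'\in D_s$, we have $x-x'\in\Omega$ if and only if $\sigma_s(x)-\sigma_s(x')\in\Omega$.
\end{lmma}
\textit{Proof.} Write $x=(p,\alpha,\eta)$ and $x'=(p',\alpha',\eta')$. Put $c=1+sp$, $c'=1+sp'$ and $\delta=p-p'$, so that $c-c'=s\delta$. The first coordinate of $\sigma_s(x)-\sigma_s(x')$ is $\delta/(cc')$, which has the sign of $\delta$. So we may assume $\delta>0$. Let $B$ be the symmetric bilinear map with $B(\alpha,\alpha)=Q(\alpha)$. Then
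\begin{align*}
&\frac{s}{c}Q(\alpha)-\frac{s}{c'}Q(\alpha')+\frac{cc'}{\delta}Q\Big(\frac{\alpha}{c}-\frac{\alpha'}{c'}\Big)\\
&\qquad=\frac{s\delta+c'}{c\delta}Q(\alpha)-\frac2\delta B(\alpha,\alpha')+\frac{c-s\delta}{c'\delta}Q(\alpha')
=\frac1\delta Q(\alpha-\alpha').
\end{align*}
Hence the element of $U'$ that is required to lie in $\Omega'$ is the same for $x-x'$ and for $\sigma_s(x)-\sigma_s(x')$. \hfill$\Box$

\begin{thm}\label{siegel}
If $P$ is a Siegel cone, then the $C^*$-algebra $C_0(X_0)$ is contractible.
\end{thm}
\textit{Proof.} For $A\in X$ and $s\geq0$, let $T_s(A)\in L^\infty(V)$ be the indicator of $\sigma_s(D_s\cap\Int A)$. In other words, $T_s(A)$ equals $1_{\Int A}\circ\sigma_{-s}$ on $D_{-s}$ and vanishes elsewhere.

The map $(A,s)\mapsto T_s(A)$ is weak$^*$ continuous. Indeed, let $(A_j,s_j)\to(A,s)$. By (\ref{pointwise}), $T_{s_j}(A_j)\to T_s(A)$ at each point of $D_{-s}\setminus\sigma_s(D_s\cap\partial A)$. The same is true outside $\overline{D_{-s}}$, where the functions eventually vanish. The remaining points form a null set.

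Let $x\in P$ and $s\geq0$, so that $x\in D_s$. Lemma \ref{monotone} with $x'=0$ gives $\sigma_s(\Omega)\subset\Omega$, and hence $\sigma_s(x)\in P$ by continuity. Since $\sigma_s(x)\in D_{-s}$ and $p>0$ on $\Omega$, we also have $\sigma_s(x)-\Omega\subset D_{-s}$. Lemma \ref{monotone} therefore gives
\[
\sigma_s(D_s\cap(x-\Omega))=\sigma_s(x)-\Omega.
\]
So $T_s(x-P)=\sigma_s(x)-P\in X$. By density, $T$ is a continuous map $X\times[0,\infty)\to X$, and $T_0$ is the identity.

An element of $X$ lies in $X_0$ exactly when its indicator equals $1$ almost everywhere near $0$. As $\sigma_s$ is a diffeomorphism fixing $0$, the map $T_s$ preserves $X\setminus X_0$. Thus $g\mapsto g\circ T_s$ is a point-norm continuous family of endomorphisms of the ideal $C_0(X_0)$ of $C(X)$.

Let $g\in C_c(X_0)$. By Proposition \ref{model}, all the sets in the support of $g$ contain one fixed neighbourhood of $0$. On the other hand, $T_s(A)$ vanishes outside $\{p<1/s\}$ for every $A$. So $g\circ T_s=0$ for all large $s$. It follows that $\|g\circ T_s\|\to0$ as $s\to\infty$ for every $g\in C_0(X_0)$, and we have a homotopy from the identity to zero. \hfill$\Box$

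\medskip
Together with Corollary \ref{formula}, this proves the following.

\begin{crlre}\label{homogeneous}
The Wiener-Hopf algebra of a Siegel cone, and in particular of any homogeneous cone, is $KK$-contractible.
\end{crlre}

\section{Self-dual cones}

Let $n\geq4$, and let $L$ be a non-empty compact connected metric space. We shall construct a self-dual cone in $\R^n$ for which $\widetilde K^*(Z)\cong\widetilde K^*(L)$. Its base will be a perturbed ball with one segment in its boundary. The space $L$ will record the ways in which the boundary bends as it leaves that segment.

Let $J=[-1,1]$, and let $\mathcal C\subset C(J)$ be the set of functions
\[
\varphi(x)=x^2+\sum_{i\geq3}c_i\,i^{-2}2^{-i}x^i,\qquad 0\leq c_i\leq1.
\]
Each of them satisfies $|\varphi''-2|\leq1/4$ and so is strictly convex. The set $\mathcal C$ is convex and is homeomorphic to the Hilbert cube, so we may assume that $L\subset\mathcal C$. Because $L$ is compact and connected, it contains a sequence $(\varphi_k)_{k\geq1}$ with $\|\varphi_{k+1}-\varphi_k\|\to0$ which clusters at every point of $L$. To obtain one, concatenate for $j=1,2,\dots$ finite $1/j$-chains that are $1/j$-dense.

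Write the points of $E=\R\times\R^{n-3}\times\R$ as $v=(\xi,w,\zeta)$, and put $\nu=(0,0,1)$. Choose smooth functions $\chi_k\geq0$ on $\R^{n-3}$, of $C^2$-norm at most $2^{-k}$, such that $\chi_k(w)>0$ exactly when $1/(k+2)<|w|<1/k$. Define
\[
\psi(x,w)=\sum_k\chi_k(w)\varphi_k(x),\qquad\rho(w)=\sum_k\chi_k(w).
\]
The function $\psi$ is $C^2$ in $w$, with derivatives jointly continuous in $(x,w)$. Both $\psi$ and $\nabla_w\psi$ vanish at $w=0$. For $0<|w|<1$ we have $\rho(w)>0$ and
\[
\psi(\cdot,w)=\rho(w)\kappa_w,
\]
where $\kappa_w\in\mathcal C$ is a convex combination of two consecutive terms of $(\varphi_k)$. Also $\kappa_w=\varphi_k$ when $|w|=1/(k+1)$. Hence the set of cluster points of $\kappa_w$ as $w\to0$ is exactly $L$. We set $\kappa_0=\varphi_1$.

Let $\chi\geq0$ be a smooth function on $\R\times\R^{n-3}$ which equals $1$ near $0$ and has compact support in the open unit ball. For $x\in J$ and $\zeta>0$, put
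\[
\Psi_x(v)=\zeta\,\psi(x,w/\zeta),\qquad\beta_x(v)=\chi(\xi/\zeta,w/\zeta)\big(x\xi-\Psi_x(v)\big),
\]
and let $\beta_x(v)=0$ for $\zeta\leq0$. Finally, for $\epsilon>0$, let
\[
g(v)=|v|+\epsilon\max_{x\in J}\beta_x(v).
\]

\begin{lmma}\label{body}
For small $\epsilon>0$ there is a convex body $\Delta\subset E$, with $0$ in its interior, whose support function $h$ has the following properties.
\begin{enumerate}
\item[(1)] We have $h=g$ on $\{\zeta\geq0\}$, and $h$ is differentiable outside $\R_+\nu$.
\item[(2)] The cone $P$ defined by (\ref{coordinates}) satisfies $P=P^*$.
\end{enumerate}
\end{lmma}
\textit{Proof.} The functions $\beta_x$ are positively homogeneous and are $C^2$ away from $0$. Their derivatives of order at most two are bounded on the unit sphere, uniformly in $x$. They vanish outside a closed set $\Gamma\subset\{\zeta>|(\xi,w)|\}\cup\{0\}$ which is invariant under dilations.

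At a unit vector $v$, the Hessian of $\beta_x$ annihilates $v$, and the Hessian of $|\cdot|$ is the projection onto $v^\perp$. So for small $\epsilon$, all the functions $\frac12|\cdot|+\epsilon\beta_x$ are convex and non-negative. It follows that $g$ is the support function of a body $M$ which is the sum of the ball of radius $\frac12$ and a compact convex set containing $0$. Such a body has a unique supporting hyperplane at each boundary point. Its gauge $q$ is therefore differentiable away from $0$. Outside $\Gamma$ we have $g(v)=|v|$, and so $v/|v|=\nabla g(v)\in\partial M$. Thus $q(v)=|v|$ outside $\Gamma$ as well.

Suppose $\zeta>|(\xi,w)|>0$. The function $x\mapsto x\xi-\Psi_x(v)$ is strictly concave if $w\neq0$, and is linear and non-constant if $w=0$. In both cases it has a unique maximiser on $J$. A maximum over a compact family of functions with jointly continuous gradients is differentiable wherever the maximiser is unique \cite{Dan66}. Hence $g$ is differentiable outside $\R_+\nu$.

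Define
\[
h(v)=\begin{cases}g(v)&\text{if }\zeta\geq0,\\ q(-v)&\text{if }\zeta\leq0.\end{cases}
\]
Near each non-zero point with $\zeta=0$, both expressions equal $|v|$. So $h$ is locally convex away from $0$. It is then convex on every line that misses $0$, and hence convex by continuity. It is the support function of a body $\Delta$ satisfying (1).

The functions $g$ and $q$ are polar to each other. So if $v\neq0$ and $y\in\partial g(v)$, then $q(y)=1$ and $v/g(v)\in\partial q(y)$. If the last coordinate of $y$ is negative, then $\partial q(y)=\{y/|y|\}$, and the last coordinate of $v$ is negative too. Thus $\partial g$ maps the non-zero points of the closed upper half-space into that half-space. By the same argument, so does $\partial q$.

Let $y$ be a boundary point of $\Delta$, and choose $v\neq0$ with $y\in\partial h(v)$. If $v$ lies in the closed upper half-space, then $y\in\partial g(v)$, and so $h(-y)=q(y)=1$. Otherwise $-y\in\partial q(-v)$, and so $h(-y)=g(-y)=1$. Therefore $\Delta=\{y:h(-y)\leq1\}$. By (\ref{coordinates}), this says that $P=P^*$. \hfill$\Box$

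\medskip
Fix such a body $\Delta$. Let $Z_\nu\subset Z$ be the set of limits of sequences $h^{a_j}$ with $|a_j|\to\infty$ and $a_j/|a_j|\to\nu$. A diagonal argument shows that $Z_\nu$ is closed. For $\theta\in C(J)$ and $x_0\in J$, put $\theta^*(\xi)=\max_{x\in J}(x\xi-\theta(x))$ and
\[
H_\theta(v)=\zeta+\epsilon\big(\theta^*(\xi)-\theta^*(0)\big),\qquad\ell_{x_0}(v)=\zeta+\epsilon x_0\xi.
\]
The map $\theta\mapsto H_\theta$ is continuous, and $\Lambda=\{\ell_{x_0}:x_0\in J\}$ is an arc.

\begin{lmma}\label{fibre}
We have
\[
Z_\nu=\Lambda\cup\{H_{\lambda\varphi-bx}:b\in\R,\ \lambda\geq0,\ \varphi\in L\},
\]
and $Z_\nu\setminus\Lambda$ is homeomorphic to $\R\times cL$.
\end{lmma}
\textit{Proof.} We first record what happens when the parameters go to infinity. Let $\theta_j=\lambda_j\kappa^{(j)}-b_jx$, where $\lambda_j\geq0$, $\kappa^{(j)}\in\mathcal C$ and $N_j=|(\lambda_j,b_j)|\to\infty$. Along a subsequence, $\theta_j/N_j$ converges uniformly to a function that is either strictly convex or linear and non-constant. This limit has a unique minimum point $x_0\in J$. If $x_j(\xi)$ maximises $x\xi-\theta_j(x)$, then $x_j(\xi)\to x_0$ for each $\xi$. Since
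\[
x_j(0)\,\xi\leq\theta_j^*(\xi)-\theta_j^*(0)\leq x_j(\xi)\,\xi,
\]
and the functions $H_{\theta_j}$ have a common Lipschitz constant, we obtain along that subsequence
\begin{equation}\label{escape}
H_{\theta_j}\to\ell_{x_0}.
\end{equation}

Now let $a_j=r_j(\xi_j,w_j,1)$ with $r_j\to\infty$ and $(\xi_j,w_j)\to0$. For $v$ in a bounded set and $j$ large, the cut-off equals $1$ at $a_j+v$. Hence
\[
h(a_j+v)=|a_j+v|+\epsilon\max_{x\in J}\big(x(r_j\xi_j+\xi)-\Psi_x(a_j+v)\big).
\]
The gradient $\nabla\Psi_x(v)$ is jointly continuous in $(x,v)$, is homogeneous of degree zero in $v$, and vanishes at $v=\nu$. So $\Psi_x(a_j+v)-\Psi_x(a_j)\to0$, uniformly in $x$ and locally uniformly in $v$. Also $|a_j+v|-|a_j|\to\zeta$ locally uniformly. Therefore
\begin{equation}\label{asymptotic}
h^{a_j}-H_{\theta_j}\to0,\qquad\text{where }\theta_j=r_j\rho(w_j)\,\kappa_{w_j}-r_j\xi_j\,x.
\end{equation}
If the pairs $(r_j\rho(w_j),r_j\xi_j)$ are bounded, a subsequence of $(\theta_j)$ converges to some $\lambda\varphi-bx$ with $\varphi\in L$. If they are unbounded, (\ref{escape}) applies to a subsequence. This proves that $Z_\nu$ is contained in the stated set.

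Conversely, let $b\in\R$, $\lambda>0$ and $\varphi\in L$. Choose non-zero $w_j\to0$ with $\kappa_{w_j}\to\varphi$, and put $r_j=\lambda/\rho(w_j)$ and $\xi_j=b/r_j$. Then $r_j\to\infty$, and (\ref{asymptotic}) gives $H_{\lambda\varphi-bx}\in Z_\nu$. For $\lambda=0$, take $w_j=0$, $r_j=j$ and $\xi_j=b/j$. Applying (\ref{escape}) to $\theta_j=j(\varphi-\varphi'(x_0)x)$ shows that $\ell_{x_0}$ belongs to the closed set $Z_\nu$ for every $x_0\in J$.

No $H_\theta$ lies in $\Lambda$, because $\theta^*(\xi)-|\xi|$ is bounded. For $\theta=\lambda\varphi-bx$, the function $H_\theta$ determines $\theta$, by Legendre duality and the condition $\theta(0)=0$. The Taylor coefficients of $\theta$ then determine $b$ and $\lambda$, and also $\varphi$ if $\lambda>0$. So we have a continuous bijection $\R\times cL\to Z_\nu\setminus\Lambda$. It is proper by (\ref{escape}), and hence a homeomorphism. \hfill$\Box$

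\begin{ppsn}\label{computation}
For this body $\Delta$, we have $\widetilde K^i(Z)\cong\widetilde K^i(L)$ for $i=0,1$.
\end{ppsn}
\textit{Proof.} Let $F=\Delta(\nu)$. By Lemma \ref{limits}(2) and (\ref{asymptotic}), $h_F=H_0=\zeta+\epsilon|\xi|$. So $F$ is a segment. The orbit of $h_F$ consists of the functions $H_{-bx}$, and the support functions of the end points of $F$ are $\ell_{\pm1}$. All of these belong to $Z_\nu$. By Proposition \ref{steiner}, this means that $Z_b\cap\mu^{-1}(F)\subset Z_\nu$.

An element $f$ of $Z\setminus Z_\nu$ either lies in $O(h)$, or is a limit of functions $h^{a_j}$ with $|a_j|\to\infty$ and $a_j/|a_j|\to\nu'\neq\nu$. In the second case $\Delta(\nu')$ is a single point $k$, by Lemma \ref{body}. Then $f=\ip{k}{\cdot}=h_{\Delta(\nu')}$ by Lemma \ref{limits}(1). Hence $Z\setminus Z_\nu\subset Z_b$. Lemma \ref{limits}(1) also shows that each $f\in Z_\nu$ has $\nabla f\in F$ almost everywhere, so that $\mu(Z_\nu)\subset F$.

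It follows that $\mu^{-1}(F)=Z_\nu$. By Proposition \ref{steiner}, $\mu$ restricts to a proper continuous bijection $Z\setminus Z_\nu\to\Delta\setminus F$, which is a homeomorphism. As $\Delta$ and $F$ are contractible,
\[
K^*(Z\setminus Z_\nu)\cong K^*(\Delta,F)=0.
\]
So restriction is an isomorphism $\widetilde K^i(Z)\to\widetilde K^i(Z_\nu)$. Since $\Lambda$ is contractible, Lemma \ref{fibre} and (\ref{opencone}) give
\[
\widetilde K^i(Z_\nu)\cong K^i(Z_\nu\setminus\Lambda)\cong K^i(\R\times cL)\cong\widetilde K^{i-2}(L)=\widetilde K^i(L).\tag*{$\Box$}
\]

\begin{thm}\label{realisation}
Let $n\geq4$, and let $G_0$ and $G_1$ be countable abelian groups. There is a cone $P\subset\R^n$ with $P=P^*$ such that
\[
K_0(\W(P))\cong G_0,\qquad K_1(\W(P))\cong G_1.
\]
\end{thm}
\textit{Proof.} Any pair of countable abelian groups is the $K$-theory of a separable commutative $C^*$-algebra (\cite{Bla98}, Section 23.10). So there is a second countable locally compact Hausdorff space $T$ with $K^{i+n-1}(T)\cong G_i$ for $i=0,1$. Let $L$ be the one-point compactification of $T\times\R^2$. It is compact, metrisable and connected, and $\widetilde K^*(L)\cong K^*(T)$ by Bott periodicity. Let $P$ be the cone given by Lemma \ref{body} for this $L$. Corollary \ref{formula} and Proposition \ref{computation} yield
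\[
K_i(\W(P))\cong\widetilde K^{i+n-1}(Z)\cong\widetilde K^{i+n-1}(L)\cong G_i.\tag*{$\Box$}
\]

\begin{rmrk}\rm
The bound $n\geq4$ is sharp by Corollary \ref{closedfaces}. The countability assumption is necessary, because $\W(P)$ is separable. Letting $\epsilon\to0$, we may take $P$ as close as we like to the Lorentz cone. Apart from one face of dimension two, all its non-zero proper faces are rays.
\end{rmrk}

We close with two consequences for finite dimensional normed spaces. First, Theorem \ref{interval} shows that if the faces of the dual unit ball form a closed set, then the horofunction compactification is homeomorphic to the dual ball, with orbits going to relative interiors of faces. By \cite{Wal07}, this is the case exactly when every horofunction is a Busemann point.

Second, the horofunction compactification of a norm on $\R^3$ need not be contractible. Take $n=4$ and $L=S^1$ above, but define $h(v)=g(-v)$ for $\zeta\leq0$. Then $h$ is a symmetric norm, differentiable outside $\R\nu$. The proof of Proposition \ref{computation} now identifies $Z\setminus(Z_\nu\sqcup Z_{-\nu})$ with $\Delta\setminus(F\sqcup-F)$, whose $K^0$-group is zero. By the six-term exact sequence, $K^1(Z)$ maps onto $K^1(Z_\nu\sqcup Z_{-\nu})\cong\mathbb Z^2$.

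\end{document}
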